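# A short proof of the Bulutoglu–Cheng bound for supersaturated designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulutoglu and Cheng (2004) proved a nine-case lower bound on $E(s^2)$ for balanced two-level supersaturated designs. Their proof rests on a constrained integer minimization, solved by exchange arguments. We replace that step by the fact that the square of an odd integer is at least 1. All nine cases then follow by expanding one sum of squares, with two choices of a sign. We also give a short proof of the construction theorems of the same paper.

## 1. The theorem and its background

A *balanced design* is an $N\times m$ matrix $X$ with entries $\pm1$ and all column sums zero, where $m\ge2$. In particular $N$ is even. Write $X^TX=(s_{kl})$. The criterion of Booth and Cox [2] is
$$E(s^2)=\frac1{m(m-1)}\sum_{k\ne l}s_{kl}^2 .$$

**Theorem 1** (Bulutoglu and Cheng [3, Theorem 3.1]). *Let $X$ be a balanced design and let $q$ be an integer with $m+q\equiv2\pmod 4$. Put*
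$$D=|m-q(N-1)|,\qquad g=(m+q)^2N-q^2N^2-mN^2 .$$
*Then*
$$E(s^2)\ge\frac{g+L}{m(m-1)},$$
*where $L$ is given by the following table (congruences are modulo 4).*

| Case | $\tau$ | $L$ if $D<N-1$ | $L$ if $N-1<D\le\tau$ | $L$ if $D>\tau$ |
|---|---|---|---|---|
| $N\equiv0$ | $\frac32N-2$ | $2N^2-4N$ | $-2N^2+4N+4ND$ | $4N^2-4N$ |
| $N\equiv2$, $q$ even | $\frac32N-3$ | $2N^2-4N+8$ | $-2N^2+20N+(4N-8)D-24$ | $4N^2-4N$ |
| $N\equiv2$, $q$ odd | $\frac32N-1$ | $2N^2-4N$ | $-2N^2+4N+4ND$ | $4N^2-12N+8D+8$ |

*If $N\equiv2\pmod4$, then also $E(s^2)\ge4$.*

Since $D$ is even, $D=N-1$ does not occur. In [3] the theorem is stated for $m>N-1$ and for the particular $q$ with $D<2N-2$. We need neither restriction, and we allow aliased columns. The existence and uniqueness of that particular $q$ are settled in Section 3.

### Previous results

Nguyen [7] and Tang and Wu [9] proved that
$$E(s^2)\ge\frac{(m-N+1)N^2}{(m-1)(N-1)}.\tag{1}$$
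Butler, Mead, Eskridge and Gilmour [4] improved (1) for most parameters. Theorem 1 was found independently, covers the remaining parameters too, and agrees with [4] where both apply.

Ryan and Bulutoglu [8] sharpened Theorem 1 for $N\equiv2\pmod4$ by a rounding step, which we recover below. Das, Dey, Chan and Chatterjee [5] gave the sharpened bound in terms of the residue of $m$ modulo $N-1$. These bounds remain the general benchmarks in recent work [1, 6]. An improvement is known for the individual pair $(N,m)=(14,16)$; see [6].

I know of no earlier proof of the full theorem simpler than that of [3], so I compare with that proof. I have not had access to the full texts of [4, 5, 8]. My account of them rests on [1, 3, 6] and, in part, on recollection.

### What is new

The proof in [3] shifts the row inner products by $q$ and splits the rows into two parity classes. It then treats $D<N-1$ and $D>N-1$ separately. The second case is the hard one. It uses a lemma [3, Lemma 1] that finds the integer vectors of least norm with a prescribed sum and prescribed residues modulo 4. That lemma is proved by a feasibility check, two exchange arguments and a further minimization.

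The new step is Step 2 below. Subtracting the two parity indicators from each suitably scaled inner product makes every entry odd, and summing the squares gives the hard inequality in one line. Changing one sign gives the easy inequality. This removes the lemma entirely, together with the case split and the restrictions on $D$ in deriving these inequalities.

The trace identity in Step 1 was used by Nguyen [7]. The shift by $q$, the parity classes, and the final minimization of the quadratics $A$ and $B$ are from [3]. Bounding odd squares by 1 is a standard device, and the contribution is the choice of integers to which it is applied. The proof uses no external result.

## 2. Proof of Theorem 1

Put $S=m(m-1)E(s^2)-g$. We must show that $S\ge L$. Sums over $i\ne j$ run over ordered pairs of rows.

**Step 1. Pass to the rows.** Let $x_1,\dots,x_N$ be the rows of $X$. Choose $\sigma=\pm1$ with $\sigma\,(q(N-1)-m)=D$, and set
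$$y_{ij}=y_{ji}=\frac\sigma2\bigl(\langle x_i,x_j\rangle+q\bigr).$$
We have $\sum_jx_j=0$ and $\operatorname{tr}\bigl((XX^T)^2\bigr)=\operatorname{tr}\bigl((X^TX)^2\bigr)$. Hence
$$\sum_j\bigl(\langle x_i,x_j\rangle+q\bigr)=qN,\qquad
\sum_{i,j}\bigl(\langle x_i,x_j\rangle+q\bigr)^2=m(m-1)E(s^2)+mN^2+q^2N^2 .$$
Removing the diagonal terms, in which $\langle x_i,x_i\rangle=m$, gives
$$\sum_{j:\,j\ne i}y_{ij}=\frac D2\quad\text{for each }i,\qquad\qquad\sum_{i\ne j}y_{ij}^2=\frac S4.\tag{2}$$

**Step 2. Sum odd squares.** Let $w_i$ be the number of entries $-1$ in $x_i$. Split the rows into two classes by the parity of $w_i$. Let $P$ be the smaller class (possibly empty, and either one in a tie), and let $p=|P|$. Put $u_i=1$ for $i\in P$ and $u_i=0$ otherwise.

Since $\langle x_i,x_j\rangle\equiv m-2w_i-2w_j$ and $m+q\equiv 2\pmod4$, each $y_{ij}$ is an integer and
$$y_{ij}\equiv1+w_i+w_j\equiv1+u_i+u_j\pmod2 .$$
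So **both integers $y_{ij}-u_i\pm u_j$ are odd**, and their squares are at least 1.

By (2) and symmetry, $\sum_{i\ne j}y_{ij}u_i=\sum_{i\ne j}y_{ij}u_j=pD/2$. Also $\sum_{i\ne j}(u_i\pm u_j)^2=2p(N-1)\pm2p(p-1)$. Expanding the squares therefore gives
$$N(N-1)\le\sum_{i\ne j}(y_{ij}-u_i+u_j)^2=\frac S4+2p(N-p),\tag{3}$$
$$N(N-1)\le\sum_{i\ne j}(y_{ij}-u_i-u_j)^2=\frac S4+2p(N+p-2-D).\tag{4}$$
That is, $S\ge A(p)$ and $S\ge B(p)$, where
$$A(t)=4N(N-1)-8t(N-t),\qquad B(t)=4N(N-1)-8t(N+t-2-D).$$

**Step 3. Take the extreme values of $p$.** As $N$ is even, both class sizes have the parity of $\sum_iw_i=mN/2$. Also $m\equiv q\pmod2$ and $0\le p\le N/2$. Thus $a\le p\le b$, where in the three rows of the table, respectively,
$$(a,b)=\left(0,\tfrac N2\right),\qquad\left(0,\tfrac N2-1\right),\qquad\left(1,\tfrac N2\right).$$
Since $A$ decreases on $[0,N/2]$ and $B$ is concave,
$$\boxed{\,S\ge A(b)\quad\text{and}\quad S\ge\min\{B(a),B(b)\}.\,}\tag{5}$$

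The table is (5) written out. In each row $\tau=N-2+a+b$, and
$$B(b)-B(a)=8(b-a)(D-\tau).$$
So the minimum in (5) is $B(b)$ if $D\le\tau$ and $B(a)$ if $D>\tau$. The three columns for $L$ are $A(b)$, $B(b)$ and $B(a)$, as substitution shows:
$$\begin{aligned}
A(\tfrac N2)&=2N^2-4N, & A(\tfrac N2-1)&=2N^2-4N+8,\\
B(\tfrac N2)&=-2N^2+4N+4ND,\quad & B(\tfrac N2-1)&=-2N^2+20N+(4N-8)D-24,\\
B(0)&=4N^2-4N, & B(1)&=4N^2-12N+8D+8 .
\end{aligned}$$

Finally, if columns $k$ and $l$ are both $+1$ in exactly $c$ rows, then balance gives $s_{kl}=4c-N$. For $N\equiv2\pmod4$ this is twice an odd integer, so $E(s^2)\ge4$. ∎

## 3. Complements

**The choice of $q$.** Theorem 3.1 of [3] also asserts that exactly one $q$ satisfies $m+q\equiv2\pmod4$ and $D<2N-2$. This needs a small correction.

As $q$ runs through its residue class, $m-q(N-1)$ runs through an arithmetic progression with difference $4(N-1)$. Exactly one term lies in the open interval $(-2N+2,\,2N-2)$, unless both endpoints are terms. The exception occurs precisely when $m=k(N-1)$ for an integer $k$ with $4\mid kN$, for example when $(N,m)=(12,22)$. Then no $q$ satisfies the strict inequality.

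Theorem 1 as stated above covers this case too. Take $q=k\pm2$. Then $L=4N(N-1)$ and $g+L=mN^2(k-1)$, which gives the bound (1).

**The Ryan–Bulutoglu refinement.** Let $N\equiv2\pmod4$ and $h=(g+L)/(m(m-1))$. Odd squares are $1$ modulo 8, so each $s_{kl}^2-4$ is a nonnegative multiple of 32. Hence
$$m(m-1)\bigl(E(s^2)-4\bigr)=2\sum_{k<l}(s_{kl}^2-4)$$
is a nonnegative multiple of 64. Together with $E(s^2)\ge h$, this gives the bound of [8], as stated in [6, Theorem 1]:
$$E(s^2)\ge4+\frac{64}{m(m-1)}\max\left\{0,\left\lceil\frac{m(m-1)(h-4)}{64}\right\rceil\right\}.$$

**Equality.** Equality holds in (3) or (4) exactly when all the odd integers in that sum are $\pm1$. Thus:

- $S=A(p)$ if and only if the off-diagonal $y_{ij}$ are $\pm1$ within each class and $0$ between the classes.
- $S=B(p)$ if and only if the off-diagonal $y_{ij}$ lie in $\{1,3\}$ within $P$, in $\{0,2\}$ between the classes, and in $\{-1,1\}$ within the other class.

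The value 3 reflects a point passed over in [3]. Lemma 1 there minimizes the unweighted sum of squares of the entries $2y_{ij}$ in a row of $P$. In its application, however, the entries between the classes count twice, so a weighted version is needed. The bound is unaffected, but the weighted problem has extra minimizers, because $2^2+2\cdot4^2=6^2+2\cdot0^2$. The expansion (4) accounts for the weights automatically.

## 4. The construction theorems

The other main result of [3] is a construction of balanced incomplete block designs (BIBDs) with distinct blocks, used there to produce designs attaining (1). We include a short proof so that every theorem of [3] is covered. Parts (i) and (ii) below use a standard multiplier argument in place of the explicit enumeration of differences in [3]. Part (iii) uses the same block-sum idea as [3].

Let $v=N-1$ be an odd prime power, let $\omega$ be a primitive element of $F=\mathrm{GF}(v)$, and let $q$ now denote an even divisor of $v-1$. For $T\subset\mathbb Z_q$ of size $q/2$, put
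$$C(T)=\{\omega^i:\ i\bmod q\in T\}.$$
This set has $k=(v-1)/2=N/2-1$ elements. A family of $k$-subsets of $F$ is a BIBD if every two distinct points lie in the same number of its members, counted with multiplicity.

**Theorem 2** ([3, Theorems 2.1–2.3]). *Let $f$ be a positive divisor of $q$ with $T+f=T$. Write $C_r=C(T+r)$ for $r\in\mathbb Z_f$.*

*(i) The $fv$ blocks $C_r+c$, with $r\in\mathbb Z_f$ and $c\in F$, form a BIBD.*

*(ii) If $(v-1)/q$ is odd and $\mathbb Z_f$ is the disjoint union of $U$ and $U+q/2$, then the $fv/2$ blocks with $r\in U$ form a BIBD.*

*(iii) If $q\ne v-1$, then the set $C(T)+c$ determines both $T$ and $c$.*

*Proof.* For $z\ne0$, let $\lambda_r(z)$ count the ordered pairs in $C_r$ with difference $z$. Two points with difference $z$ lie in $C_r+c$ for exactly $\lambda_r(z)$ values of $c$.

(i) Since $C_{r+1}=\omega C_r$, we have $\lambda_{r+1}(\omega z)=\lambda_r(z)$. So $\sum_{r\in\mathbb Z_f}\lambda_r(z)$ is invariant under $z\mapsto\omega z$, and hence constant on $F\setminus\{0\}$.

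(ii) Here $(v-1)/2\equiv q/2\pmod q$, so $C_{r+q/2}=\omega^{(v-1)/2}C_r=-C_r$. A set and its negative have the same differences, so $\lambda_{r+q/2}=\lambda_r$. Thus $\sum_{r\in U}\lambda_r(z)$ is half the constant in (i).

(iii) Multiplication by $\omega^q\ne1$ permutes $C(T)$, so the elements of $C(T)$ sum to zero. The elements of $C(T)+c$ therefore sum to $kc$. Since $2k=-1$ in $F$, this sum determines $c$. The block then determines $C(T)$, and so $T$. ∎

Theorem 2.1 of [3] is (i) and (ii) with $f=q$. Theorem 2.2 is the case where $f$ is the least positive period $e$ of $T$. Its hypothesis on $U$, reduced modulo $e$, gives the hypothesis in (ii). The sets $T+r$ with $0\le r<e$ are distinct, so the blocks are distinct by (iii). Theorem 2.3 says that for $q\neq v-1$, sets $T$ and $T'$ that are not translates of each other give designs with no common block. This is also immediate from (iii).
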